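\documentclass[runningheads,11pt]{llncs}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\newtheorem{fact}{Fact}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\val}{val}

\begin{document}
\title{The Complexity of Prediction Market Equilibria:\\ Two, Three, and Many Traders}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{The Complexity of Prediction Market Equilibria}
\institute{}
\maketitle

\begin{abstract}
We determine the complexity of computing approximate equilibria of scoring-rule prediction markets with a fixed set of outcomes and an explicitly listed prior. With two traders, a market of any length reduces to one with three or four rounds, and there is a fully polynomial-time approximation scheme. With three traders and five rounds, the problem is PPAD-complete. With no bound on traders and rounds, approximating the payoffs of a perfect Bayesian equilibrium is PSPACE-complete, even if only one trader trades more than once. Both lower bounds hold for a binary event under the log, quadratic, or spherical scoring rule.
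\end{abstract}

\section{Introduction}

A prediction market pays traders for moving a public forecast toward the truth. In Hanson's scoring-rule market \cite{hanson}, traders take turns replacing the current price $p^{t-1}$, a distribution over the outcomes of an event, by a new price $p^t$. If outcome $e$ occurs, the trade earns $R(p^t,e)-R(p^{t-1},e)$, where $R$ is a proper scoring rule.

A trader who will not trade again should post her belief. One who will return may do better by holding information back or by misleading the others. What the market learns, and when, is therefore a question about equilibrium. This paper asks whether the equilibria can be computed, either by an analyst or by the traders themselves.

\vspace{3mm}
\noindent{\bf Beyond Alice-Bob-Alice, and prior work.}
Equilibria are understood at two extremes. Following \cite{chen2007,dimitrov,chen2010,gao}, Chen and Waggoner \cite{cw} showed that traders reveal everything at once when their signals are substitutes, and delay as long as possible when the signals are complements. Ostrovsky \cite{ostrovsky} gave conditions under which information is aggregated in the limit.

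Between the extremes, algorithmic work has concentrated on the three-round Alice-Bob-Alice market. Kong and Schoenebeck \cite{ks} gave a fully polynomial-time approximation scheme (FPTAS) when Alice has a constant number of signals and can commit to a signaling scheme. Anunrojwong, Chen, Waggoner and Xu \cite{acwx}, whose paper is our starting point, showed that the optimal commitment gives an approximate equilibrium of the market itself. They also used Bayesian persuasion \cite{kg} to handle further cases in which one signal space has constant size. They asked whether intractability can be proved, and what happens in larger markets, beginning with Alice-Bob-Alice-Bob.

Hardness is known in neighboring models. Pricing a market with exponentially many outcomes is \#P-hard \cite{cflpw}. Bayesian inference by myopic agents who see only their neighbors in a network is PSPACE-hard \cite{hjmr}. Neither source of difficulty is present here. Our hard instances have two outcomes, public trades, and polynomially many states, so pricing and Bayesian updating are easy.

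\vspace{3mm}
\noindent{\bf Our Results.}
We address both questions of \cite{acwx} for a fixed set of outcomes. Signal spaces are unrestricted, and the additive error $\epsilon$ is inverse polynomial.
\begin{enumerate}
\item \emph{Two traders} (Theorem~\ref{thm:two}). Whatever the number of rounds, there is an $\epsilon$-Bayes-Nash equilibrium in which the price moves only in the first two and last two rounds. It can be computed by an FPTAS, and its payoffs approximate those of an $\epsilon$-perfect Bayesian equilibrium.
\item \emph{Three traders} (Theorem~\ref{thm:ppad}). Finding an $\epsilon$-equilibrium of the Alice-Bob-Carol-Alice-Bob market is PPAD-complete, under either equilibrium notion. The problem stays in PPAD for every fixed number of rounds.
\item \emph{Many traders} (Theorem~\ref{thm:pspace}). Approximating the payoffs of an $\epsilon$-perfect Bayesian equilibrium is PSPACE-complete. It is hard even if Alice alternates with a sequence of Bobs who each trade once. Unless $\mathrm{PSPACE}=\mathrm{MA}$, equilibrium strategies cannot always be implemented by polynomial-size circuits (Corollary~\ref{cor:circuits}).
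\end{enumerate}
The lower bounds apply to finding any equilibrium at all. They do not depend on asking for one with a special property.

The results have a common explanation. A trader facing a single opponent can leave the price alone, and this merges the opponent's trades into one. A third trader destroys this zero-sum structure, because her trades change the value of the information that the others have kept. With many traders, that value can be made to vary from round to round. Alice must then steer the market's belief about her signal along a high-dimensional martingale, and we make that martingale simulate an interactive proof.

\section{Preliminaries}

\subsection{Signals and probabilities}
The event $E$ takes values in a fixed finite set $\E$. Each trader $i$ privately observes a signal $\omega_i$, also called her type. A \emph{state} is a profile $\omega$ of signals with prior probability $\mu(\omega)>0$, and $\theta=\theta(\omega)\in\Delta(\E)$ is the distribution of $E$ in that state. The prior is given by listing the states, with rational values of $\mu$ and $\theta$. We write $a^+=\max(a,0)$ and $a^-=\max(-a,0)$.

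\subsection{Prediction market model}
\paragraph{Scoring rules.}
Fix a strictly proper scoring rule $R$. Put $R(p;q)=\Ex_{e\sim q}R(p,e)$ and $G(q)=R(q;q)$. The function $G$ is finite and convex, and $R(p;\cdot)$ is an affine function supporting it at $p$ \cite{gr}. We assume throughout that $R$ satisfies two conditions.
\begin{enumerate}
\item[(R1)] Scores of rational prices can be computed to any number of bits in polynomial time. On prices whose coordinates are all at least $\gamma$, they are $\poly(1/\gamma)$-Lipschitz.
\item[(R2)] Mixing a price with the uniform distribution, with weight $\gamma$ on the latter, lowers each of its scores by at most $O(\gamma)$.
\end{enumerate}
The log, quadratic and spherical rules satisfy both.

\paragraph{The market.}
An instance consists of the prior, an initial price $p^0$, the order $i_1,\dots,i_T$ of the traders, and $1/\epsilon$ in unary. In round $t$, trader $i_t$ sees all earlier prices and posts a price $p^t$ whose scores are finite. She \emph{passes} if $p^t=p^{t-1}$. The payoff of trader $i$ is
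\begin{equation}\label{eq:payoff}
\sum_{t:\,i_t=i}\big(R(p^t,E)-R(p^{t-1},E)\big)=\sum_{t=0}^T c_{it}R(p^t,E),\qquad c_{it}=\one[i_t=i]-\one[i_{t+1}=i],
\end{equation}
where nobody moves in rounds $0$ and $T+1$. A strategy maps a signal and a history to a finitely supported distribution over prices. By Kuhn's theorem, a trader may equivalently use private randomness that persists across rounds. There is no commitment.

\paragraph{Equilibrium.}
A profile is an \emph{$\epsilon$-Bayes-Nash equilibrium} ($\epsilon$-BNE) if no trader can raise her expected payoff by more than $\epsilon$. It is an \emph{$\epsilon$-perfect Bayesian equilibrium} ($\epsilon$-PBE) if, for every history and every signal of the trader to move, there is a belief over states such that:
\begin{enumerate}
\item[(i)] under this belief, no change to her continuation strategy gains more than $\epsilon$;
\item[(ii)] the belief is given by Bayes' rule if the history and signal occur with positive probability;
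\item[(iii)] the belief is the prior conditioned on her signal, reweighted by some function of the signals of the traders who have already moved.
\end{enumerate}
Condition (iii) says that an unexpected trade carries no information beyond what the past traders know. Every $\epsilon$-PBE is an $\epsilon$-BNE, by (i) and (ii) at each trader's first move. The lower bounds use only these weak conditions.

\subsection{Discretizing prices}\label{sec:grid}
Let $\gamma>0$. By (R1) and (R2), there is a \emph{grid} $P$ of $\poly(1/\gamma)$ interior rational prices, with scores bounded in absolute value by some $S=\poly(1/\gamma)$, $S\ge1$. There is also an efficient rounding map $p\mapsto\lfloor p\rfloor$ from $\Delta(\E)$ to $P$ that fixes $P$ and satisfies $R(p,e)\le R(\lfloor p\rfloor,e)+\gamma$ for all $e$. Our algorithms round the scores of grid prices to multiples of $\gamma/T$. This changes payoffs by at most $\gamma$, and we do not mention it again.

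A strategy on the grid \emph{extends} to the market by rounding the history. A grid profile is \emph{locally $\gamma'$-optimal} if it is fully mixed and, at every history and signal, the mover gains at most $\gamma'$ by changing only her current price. Her belief here is given by Bayes' rule.

\begin{lemma}\label{lem:grid}
Against extended grid strategies, prices outside the grid improve a trader's best payoff by at most $T\gamma$, from any history and under any belief. The extension of a locally $\gamma'$-optimal profile is a $T(\gamma+\gamma')$-PBE.
\end{lemma}
\begin{proof}
If the trader rounds her own prices, the others behave as before. Her own prices have coefficient $0$ or $1$ in \eqref{eq:payoff}, so she loses at most $T\gamma$.

For the second claim, give each history the Bayesian beliefs of its rounding. These satisfy (ii) and (iii). A trader's own strategy cancels from Bayes' rule, so her later beliefs remain correct when she deviates. The gain from a deviation on the grid therefore telescopes into at most $T$ expected one-step gains. \qed
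\end{proof}

In the \emph{constrained game}, every grid price must be played with probability at least $\xi=\gamma/(2TS|P|)$ at every move \cite{selten}. Treat each pair of a history and a signal as a separate player. Nash's theorem then gives a profile in which every move is optimal subject to the constraint. Any such profile puts probability at most $\xi|P|$ on suboptimal prices at each move, so it is locally $\gamma$-optimal.

\subsection{Binary events}\label{sec:binary}
For a binary event we identify a price with a number in $[0,1]$. We call $R$ \emph{curved} if $G$ is three times continuously differentiable near $1/2$ and $G''(1/2)>0$. The three rules above are curved. We rescale so that $G''(1/2)=2$.

Put $D(q,p)=G(q)-R(p;q)\ge0$. Given any information that determines $p$ and $p'$, and under which the posterior is $q$, a trade from $p$ to $p'$ earns $D(q,p)-D(q,p')$ in expectation. All scores are at most $\bar R=\max(G(0),G(1))$. Hence a trade to a price near $1/2$ loses at most a constant.

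\begin{lemma}\label{lem:div}
For a curved rule there is a constant $w_0>0$ such that the following hold when $|q-1/2|\le w_0$.
\begin{enumerate}
\item[(a)] $D(q,p)$ does not decrease as $p$ moves away from $q$.
\item[(b)] If $p$ and $q$ are within $w\le2w_0$ of $1/2$, then $D(q,p)=(1+O(w))(q-p)^2$.
\item[(c)] $|R(p;\theta)-R(q;\theta)|=O\big(\sqrt{D(q,p)}+D(q,p)\big)$ for all prices $p$ and all $\theta\in[0,1]$.
\item[(d)] Let $p$ be a trader's last price and $q$ her posterior at that move. In an $\epsilon$-BNE, $\Ex D(q,p)\le\epsilon$, and $\Pr[|p-q|\ge w]=O(\epsilon/w^2)$ for $w\le w_0$. In an $\epsilon$-PBE this holds at every history and signal.
\end{enumerate}
\end{lemma}
\begin{proof}
For $q\le p<p'$, the affine function $R(p;\cdot)-R(p';\cdot)$ is nonnegative at $p$ and has nonpositive slope. So it is nonnegative at $q$. The other side is symmetric, which gives (a). Part (b) is Taylor's theorem. Choose $w_0\le1/6$ so that the factor in (b) is at least $1/2$.

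If $|p-q|\le w_0$, then (c) follows from (b) and the Lipschitz property. Otherwise $D(q,p)\ge w_0^2/2$ by (a) and (b). Since $q\in[1/3,2/3]$, we then have $0\le\bar R-R(p;\theta)\le3(\bar R-R(p;q))=O(D(q,p))$, which gives (c). For (d), replacing the last price by $q$ gains $\Ex D(q,p)$. The tail bound follows from (a), (b) and Markov's inequality. \qed
\end{proof}

\section{Two Traders Need Only Four Rounds}

Consecutive moves by one trader can be merged: she passes until the last of them, and everyone ignores the intermediate prices. So let Alice and Bob alternate for $T\ge3$ rounds, with Alice first. Call the trader of round $T-1$ \emph{Max} and the trader of round $T$ \emph{Min}.

Let $\Gamma_T$ be the zero-sum game on rounds $1,\dots,T-1$ in which Min pays Max his market payoff. By the first claim of Lemma~\ref{lem:grid}, whose proof applies to this game too, each side can guarantee the grid value up to $T\gamma$. Hence $\Gamma_T$ has a value $\val(\Gamma_T)$, which is the limit of its grid values. Let $T'=3$ if $T$ is odd and $T'=4$ if $T$ is even.

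\begin{lemma}\label{lem:collapse}
On any grid, $\Gamma_T$ and $\Gamma_{T'}$ have the same value. Optimal strategies of $\Gamma_{T'}$ give optimal strategies of $\Gamma_T$ that pass in rounds $T'-1,\dots,T-2$.
\end{lemma}
\begin{proof}
Let $T$ be odd, so Bob is Max. Suppose Alice makes her optimal first move of $\Gamma_3$ and then passes. Bob's payoff telescopes to $R(p^{T-1},E)-R(p^1,E)$, where $p^{T-1}$ is a randomized function of his signal and $p^1$. So he gets at most the value of $\Gamma_3$. Conversely, suppose Bob passes until round $T-1$ and then answers $p^{T-2}$ as he would answer $p^1$ in $\Gamma_3$. Now $p^{T-2}$ is a randomized function of Alice's signal alone, so he gets at least the value of $\Gamma_3$.

Let $T$ be even, so Alice is Max. Suppose Bob makes his optimal move of $\Gamma_4$ in round $2$ and then passes. Alice's trades in rounds $3,\dots,T-1$ telescope to one trade from $p^2$ to $p^{T-1}$, chosen using only her signal, $p^1$ and $p^2$. So she gets at most the value of $\Gamma_4$. Conversely, suppose Alice makes her optimal first move, passes until round $T-1$, and then answers $(p^1,p^{T-2})$ as she would answer $(p^1,p^2)$ in $\Gamma_4$. Now $p^{T-2}$ is a randomized function of Bob's signal and $p^1$, so she gets at least the value of $\Gamma_4$. \qed
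\end{proof}

A similar collapse occurs in zero-sum information design with commitment \cite{klrt}. To return from $\Gamma_T$ to the market, we use the idea from \cite{acwx} of writing a signal in the low-order digits of a price. Let $V=\Ex[G(\theta)-R(p^0;\theta)]$.

\begin{theorem}\label{thm:two}
In a two-trader market, call $(\val(\Gamma_{T'}),\,V-\val(\Gamma_{T'}))$ the \emph{canonical payoffs} of Max and Min.
\begin{enumerate}
\item[(a)] An $\epsilon$-BNE with payoffs within $\epsilon$ of the canonical ones can be computed, together with its payoffs, in time polynomial in the size of the prior, $T$ and $1/\epsilon$. On its path, the price moves only in the first $T'-2$ rounds and the last two.
\item[(b)] There is an $\epsilon$-PBE with payoffs within $\epsilon$ of the canonical ones. For fixed $T$ it can be computed in polynomial time.
\end{enumerate}
\end{theorem}
\begin{proof}
Take $\gamma$ to be a small constant multiple of $\epsilon/T$. For $p\in P$ and each signal $x$ of Max, choose distinct prices $p[x]$ whose scores are within $\gamma$ of those of $p$. Extend a grid profile of $\Gamma_T$ to the market, with two additions. In round $T-1$, Max posts $p[x]$ in place of $p$. In round $T$, Min reads off $x$, infers the state $\omega$, and posts $\lfloor\theta(\omega)\rfloor$. If the price encodes no signal compatible with hers, she believes in an arbitrary compatible state instead.

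In state $\omega$, the two expected payoffs add up to at most $G(\theta(\omega))-R(p^0;\theta(\omega))$. The sum is within $\gamma$ of this bound whenever the last two rounds are played as described. Also, Max's payoff does not depend on round $T$. Hence, from any history before round $T$ and under any belief, a trader's best gain from deviating exceeds the best gain in the grid game $\Gamma_T$ by at most $O(T\gamma)$. In round $T$, Min can gain at most $\gamma$.

For (a), solve the grid version of $\Gamma_{T'}$ by the sequence-form linear program \cite{kmv}, whose size is linear in that of the game tree. The tree has at most $|P|^3$ leaves per state. Then apply Lemma~\ref{lem:collapse}.

For (b), take a pair of optimal strategies of the constrained version of $\Gamma_T$. This pair is locally $\gamma$-optimal. By the proof of Lemma~\ref{lem:grid}, neither side gains more than $O(T\gamma)$ from any history. In particular, the payoff is within $O(T\gamma)$ of $\val(\Gamma_T)=\val(\Gamma_{T'})$. The constraints are linear in sequence form, and for fixed $T$ the tree has polynomial size. \qed
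\end{proof}

\begin{remark}
Up to $O(\epsilon)$, the canonical payoffs are those of every $\epsilon$-BNE in which Max's last price always reveals his signal. In such an equilibrium, each trader can secure the canonical payoff by playing optimally in $\Gamma_T$, with Min finishing at $\theta$.
\end{remark}

\section{Three Traders: PPAD-Completeness}\label{sec:ppad}

\begin{theorem}\label{thm:ppad}
For every fixed $T$, computing an $\epsilon$-PBE of a $T$-round market is in PPAD. For a binary event and any curved rule, computing an $\epsilon$-BNE is PPAD-hard for the order Alice, Bob, Carol, Alice, Bob.
\end{theorem}

Membership is a fixed-point argument, given in Appendix~\ref{ap:ppad}. For hardness we use the following result.

\begin{fact}[Chen, Deng and Teng \cite{cdt}]
Given payoff matrices $M^1,M^2\in[0,1]^{m\times m}$, it is PPAD-hard to find mixed strategies from which neither player can gain more than $1/m$.
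\end{fact}

Apply von Neumann's symmetrization: put $n=m^2$ and $M_{(k,l),(k',l')}=(M^1_{kl'}+M^2_{k'l})/2$. For a distribution $x$ on pairs, $\max_k(Mx)_k-x^\top Mx$ is the average of the two players' best gains against the marginals of $x$. So, given $M\in[0,1]^{n\times n}$, it is PPAD-hard to find $x\in\Delta([n])$ with
\begin{equation}\label{eq:sym}
\max_k(Mx)_k-x^\top Mx\le 9\beta,\qquad\text{where }\beta=1/(9n).
\end{equation}

\subsection{The market}
Alice and Bob will each hold an index and a sign. Trading on the sign at once earns one unit. If they wait, Carol's trade either destroys the value of the sign or multiplies it. Alice's indices are the strategies of $M$, and Bob's indices are tests applied to the population of Alice's types who wait. A type of Bob who finds that strategy $k$ does badly against this population keeps his sign secret. This makes waiting unprofitable for Alice's index $k$.

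Let $\eta=n^{-c}$ for a large constant $c$, and put $\delta=\eta^4$ and $\epsilon=\eta^{40}$. The notation $O^*(\cdot)$ hides a factor polynomial in $n$ that does not depend on $c$.

Alice's signal $A=(I,X)$ is $(0,0)$ with probability $1/(32n)$ and is otherwise uniform on $[n]\times\{\pm1\}$. Bob's signal is $B=(J,Y)$, where $J$ is uniform on $\J=\{0\}\cup[n]^2$, and $Y$ is $0$ with probability $\eta^2$ and is otherwise uniform on $\{\pm1\}$. The variables $A,J,Y$ are independent. We call a type \emph{null} if its sign is $0$. With the convention $M_{k0}=0$, define the tests
\[
h_0(i)=\tfrac12-\one[i=0],\qquad h_{kl}(i)=\tfrac14(M_{li}-M_{ki}-\beta).
\]
They take values in $[-\frac12,\frac12]$.

Let $s$ be an independent uniform sign. Given $A$ and $B$, nature draws a \emph{mode} $d\in\{1,\dots,5\}$, which determines a number $f$. The first three modes are as follows.
\[
\begin{array}{c|l|c}
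\;d\; & \quad 9\Pr[d\mid A,B] & \;f\;\\ \hline
1 & \;1-n\eta\ \text{ if } I\ne0;\qquad \eta^2\ \text{ if } I=0 & \;3sX\\
2 & \;\eta|\J|\cdot\one[J=0\text{ or }J\in\{I\}\times[n]]\ \text{ if } I\ne0;\qquad \eta^2\ \text{ if } I=0\; & \;3sXY\\
3 & \;1+h_J(I)\ \text{ if } Y\ne0;\qquad \eta^2(1+h_J(I))\ \text{ if } Y=0 & \;3sY
\end{array}
\]
Modes $4$ and $5$ have $f=8$ and $f=-8$. They share the remaining probability, which is at least $1/2$, so that $\Pr[4\mid A,B]-\Pr[5\mid A,B]=(X+Y)/8$. Each therefore has probability at least $1/8$.

Carol's signal is $C=(d,J,s)$. Number the pairs $(d,J)$ by distinct integers $N(d,J)\in[5|\J|]$, and define
\[
\kappa(C)=\tfrac12+sN(d,J)\eta^2,\qquad \theta=\kappa(C)+\delta f,\qquad p^0=\tfrac12 .
\]
There are $O(n^3)$ states, and
\begin{equation}\label{eq:mean}
\Ex[\theta\mid A,B]=\tfrac12+\delta(X+Y).
\end{equation}
Every posterior is within $O^*(\eta^2)$ of $1/2$, so Lemma~\ref{lem:div}(b) applies with relative error $O^*(\eta^2)$.

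\subsection{Equilibrium behavior}
Fix any $\epsilon$-BNE. Given $p^1$, Alice's signal is independent of $(B,p^2)$. Let $y=\Ex[Y\mid p^1,p^2,J]$, and define the following functions of $p^1$:
\[
\alpha=\Pr[I=0\mid p^1],\qquad H_j=\Ex[h_j(I)\mid p^1],\qquad v_j=\Ex[y^2\mid p^1,J=j]\in[0,1].
\]
Thus $v_j$ measures how much of his sign Bob reveals when his index is $j$. Let $x$ be the distribution of $I$ given $p^1$ and $I\ne0$, chosen arbitrarily if $\alpha=1$. Then
\begin{equation}\label{eq:H}
H_0=\tfrac12-\alpha,\qquad H_{kl}=\tfrac14\Big((1-\alpha)\big((Mx)_l-(Mx)_k\big)-\beta\Big).
\end{equation}
We will show that $x$ satisfies \eqref{eq:sym} for some $p^1$ in the support of Alice's strategy.

To \emph{decode} $p^3$ is to guess the value of $C$ whose $\kappa(C)$ is nearest to it. We will use deviations in which a trader draws a first price from the equilibrium strategy of the null type, and then either posts it or does something else. For Bob, the null type is $(J,0)$. We say that the trader \emph{imitates} if the drawn price is posted. Let
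\[
\theta_3=\Ex[\theta\mid p^1,p^2,C],\qquad\theta_4=\Ex[\theta\mid A,p^1,p^2,C].
\]

\begin{lemma}\label{lem:carol}
In equilibrium, $\Ex|R(p^t;\theta)-R(\theta_t;\theta)|=O(\eta^{18})$ for $t=3,4$. Under a deviation of the above kind, the probability that the deviator imitates and decoding fails is $O^*(\eta^{32})$.
\end{lemma}
\begin{proof}
Carol's posterior is $\theta_3$, so the case $t=3$ follows from Lemma~\ref{lem:div}(c,d). This posterior is within $8\delta$ of $\kappa(C)$, and distinct values of $\kappa$ are at least $\eta^2$ apart. So decoding fails in equilibrium with probability $O(\epsilon/\eta^4)=O(\eta^{36})$.

Alice's posterior $q$ in round $4$ is the conditional expectation of $\theta_4$ given her information. By decoding, she can guess $\theta_4$ exactly except with probability $O(\eta^{36})$. Hence $\Ex(q-\theta_4)^2=O(\eta^{36})$, and Lemma~\ref{lem:div}(b,c,d) gives the case $t=4$.

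The chance of failure given $(p^1,p^2,C)$ depends only on Carol's strategy. The null types of Alice and Bob have probabilities $1/(32n)$ and $\eta^2$. Replacing a null type by any other type, with $J$ unchanged, multiplies the probability of each mode by at most $O(\eta^{-2})$. So each value of $(p^1,p^2,C)$ arises from imitation with at most $O^*(\eta^{-4})$ times its equilibrium probability. \qed
\end{proof}

For the rest of this section, \emph{payoffs are measured in units of $\delta^2=\eta^8$}. By Lemma~\ref{lem:carol}, we may score rounds $3$ and $4$ of the equilibrium as though the prices were $\theta_3$ and $\theta_4$, even after conditioning on a null type. We may also ignore decoding failures after imitation, because our deviator's last move will be a pass or a trade to a price near $1/2$. Both errors are $O^*(\eta^2)$. We also use that, for every price $p$ and for $\kappa=\kappa(C)$ and $|u|\le1$,
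\begin{equation}\label{eq:twopoint}
\frac{D(\kappa+3\delta u,p)+D(\kappa-3\delta u,p)}{2\delta^2}\ge 9u^2-O^*(\eta^2).
\end{equation}
Indeed, the left side is minimized at $p=\kappa$ by properness.

The next lemma says that Bob keeps his sign when his test is positive and reveals it when the test is negative.

\begin{lemma}\label{lem:bob}
For every $j\in\J$, we have $\Ex[H_j^+v_j+H_j^-(1-v_j)]=O^*(\eta)$.
\end{lemma}
\begin{proof}
Let $b=\Ex[\theta\mid p^1]$. We account for Bob's first trade as though it started from $b$. This changes his payoff by a term that he does not control.

\emph{Upper bound.} By \eqref{eq:mean}, $\Ex[\theta\mid p^1,p^2,J]=b+\delta y$. So round $2$ earns at most $\Ex D(b+\delta y,b)/\delta^2=\Ex v_J+O^*(\eta^2)$. Round $5$ earns at most $\Ex(\theta-\theta_4)^2/\delta^2+O^*(\eta^2)$. In modes $1$, $4$ and $5$ we have $\theta_4=\theta$. Mode $2$ has probability $O^*(\eta)$ and so contributes $O^*(\eta)$. In mode $3$, the conditional expectation $\theta_4$ predicts $\theta$ at least as well as $\kappa(C)+3\delta sy$ does. That mode therefore contributes at most
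\[
\Ex[(1+h_J(I))(Y-y)^2]\le\Ex[(1+H_J)(1-v_J)].
\]
In total, Bob earns at most $1+\Ex[H_J(1-v_J)]+O^*(\eta)$.

\emph{The null type.} Given $Y=0$, modes $2$ and $3$ have probability $O^*(\eta)$, so round $5$ earns at most $O^*(\eta)$. Round $2$ earns $-D(b,p^2)/\delta^2$. The null type could earn $0$ by posting $b$ and later passing. Hence $\Ex[D(b,p^2)\mid Y=0]/\delta^2=O^*(\eta)$.

\emph{A deviation.} If $H_J\le0$, let Bob post $b+\delta Y$ and later pass. This earns $1-O^*(\eta^2)$. If $H_J>0$, let him imitate. His price is then independent of $Y$ given $(p^1,J)$, so by the previous paragraph it costs $O^*(\eta)$ in total. After imitating, he posts $\kappa(C)+3\delta sY$ in round $5$ if he decodes mode $3$, and otherwise passes. Given mode $3$ and $Y\neq0$, the sign $Y$ is uniform and independent of $(C,p^1,\dots,p^4)$. By \eqref{eq:twopoint}, this trade earns at least $1+H_J-O^*(\eta^2)$, averaged over the mode and $Y$.

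The deviation thus earns at least $1+\Ex H_J^+-O^*(\eta)$. Comparing with the upper bound gives $\Ex[H_J^+-H_J(1-v_J)]\le O^*(\eta)$. The expression in brackets equals $H_J^+v_J+H_J^-(1-v_J)\ge0$. Since $J$ is uniform and independent of $p^1$, the lemma follows. \qed
\end{proof}

We turn to Alice. Let $\lambda_a$ be the supremum of her payoff given $A=a$ against the equilibrium strategies of Bob and Carol. Let $z$ be the point of $[-1,1]$ nearest to $(p^1-\frac12)/\delta$. For $i\in[n]$, put
\[
g_i=v_0-\sum_{l\in[n]}(1-v_{il}).
\]
The weights of modes $1$ and $2$ were chosen so that, when $I=i\neq0$,
\begin{equation}\label{eq:rent}
9\,\Ex\big[\one[d=1]+y^2\one[d=2]\;\big|\;A,p^1\big]=1+\eta g_i .
\end{equation}
This is the value of waiting for index $i$. When $I=0$, the left side is at most $2\eta^2$.

\begin{lemma}\label{lem:alice}
The following hold, where $Z$ is any event determined by $p^1$ and $i\in[n]$.
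\begin{enumerate}
\item[(a)] $\lambda_A\ge X^2-O^*(\eta^2)$.
\item[(b)] $\Ex[(\lambda_A-X^2)\one_Z]\le\eta\,\Ex[g_I(X-z)^2\one_Z\one_{I\ne0}]+O^*(\eta^2)$.
\item[(c)] $\Ex[z^2\mid I=0]=O^*(\eta^2)$.
\item[(d)] $\frac12(\lambda_{(i,1)}+\lambda_{(i,-1)})\ge1+\eta\,\Ex[g_i^+\mid I=0]-O^*(\eta^2)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Alice can post $\frac12+\delta X$ and later pass.

(b) Given $(A,p^1)$, her expected payoff is at most $\lambda_A$, and the expected shortfall is at most $\epsilon/\delta^2$. So it suffices to bound her payoff on $Z$. By Lemma~\ref{lem:div}(a,b), round $1$ earns at most $X^2-(X-z)^2+O^*(\eta^2)$. Round $4$ contributes $\Ex[(\theta_4-\theta_3)^2\one_Z]/\delta^2+O^*(\eta^2)$.

In modes $4$ and $5$ we have $\theta_4=\theta_3$. This also holds in mode $3$: for fixed $J$, its probability is a function of $I$ times a function of $Y$, so $A$ does not affect the posterior of $Y$. In mode $1$ we have $\theta_4=\kappa(C)+3\delta sX$. In mode $2$, whose probability does not depend on $Y$, we have $\theta_4=\kappa(C)+3\delta sXy$. Now $\theta_3$ is the conditional expectation of $\theta_4$ given $(p^1,p^2,C)$. It predicts $\theta_4$ at least as well as the same two expressions with $z$ in place of $X$. By \eqref{eq:rent}, round $4$ contributes at most
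\[
\Ex[(1+\eta g_I)(X-z)^2\one_Z\one_{I\ne0}]+O^*(\eta^2).
\]
Adding the two rounds gives (b).

(c) Given $I=0$, modes $1$ and $2$ have probability $O(\eta^2)$, so round $4$ earns $O^*(\eta^2)$. Round $1$ earns $-D(\frac12,p^1)/\delta^2$. The null type could earn $0$, so
\begin{equation}\label{eq:null}
\Ex[D(\tfrac12,p^1)\mid I=0]/\delta^2=O^*(\eta^2).
\end{equation}
This implies (c) by Lemma~\ref{lem:div}(a,b).

(d) With index $i$, let Alice draw a price from the null type's strategy. If $g_i\le0$ at that price, she acts as in (a). Otherwise she imitates. Averaged over $X$, this costs $O^*(\eta^2)$ in total, by \eqref{eq:null}. After imitating, she posts $\kappa(C)+3\delta sX$ in round $4$ if she decodes mode $1$, posts $\kappa(C)+3\delta sXy$ if she decodes mode $2$, and otherwise passes. In these two modes her price is the conditional mean of $\theta$, and $X$ is uniform and independent of $(C,p^1,p^2,p^3)$. By \eqref{eq:twopoint} and \eqref{eq:rent}, the trade earns at least $1+\eta g_i-O^*(\eta^2)$. \qed
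\end{proof}

\subsection{Extracting a Nash equilibrium}
\begin{proof}[of hardness in Theorem~\ref{thm:ppad}]
\emph{Step 1: no type earns much more than $1$.} Let $Z=\{\alpha\le1/4\}$. On $Z$ we have $H_0\ge1/4$, so Lemma~\ref{lem:bob} gives $\Ex[v_0\one_Z]=O^*(\eta)$. Since $g_I(X-z)^2\le4v_0$, Lemma~\ref{lem:alice}(b) gives $\Ex[(\lambda_A-X^2)\one_Z]\le O^*(\eta^2)$.

By Markov's inequality, $Z$ fails with probability at most $4\Ex\alpha=1/(8n)$. Each non-null type $a$ has probability at least $1/(4n)$, so $\Pr[A=a,Z]\ge1/(8n)$. With Lemma~\ref{lem:alice}(a), this yields $\lambda_a\le1+O^*(\eta^2)$. Lemma~\ref{lem:alice}(d) now gives
\begin{equation}\label{eq:gplus}
\Ex[\alpha g_i^+]=O^*(\eta)\qquad\text{for all }i\in[n].
\end{equation}

\emph{Step 2: some non-null types wait with the null type.} Let $k^*=k^*(p^1)$ maximize $(Mx)_k$. By \eqref{eq:H}, $H_{k^*l}\le-\beta/4$ for every $l$. Summing Lemma~\ref{lem:bob} over all tests gives $\Ex\sum_l(1-v_{k^*l})=O^*(\eta)$. Since $v_0=g_{k^*}+\sum_l(1-v_{k^*l})$, equation \eqref{eq:gplus} gives
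\begin{equation}\label{eq:v0}
\Ex[\alpha v_0]=O^*(\eta).
\end{equation}
On $\{\alpha\ge3/4\}$ we have $H_0\le-1/4$. By \eqref{eq:v0} and Lemma~\ref{lem:bob}, both $v_0$ and $1-v_0$ have integral $O^*(\eta)$ over this event. Hence $\Pr[\alpha\ge3/4]=O^*(\eta)$. Let
\[
Z'=\{1/(64n)\le\alpha\le3/4\ \text{ and }\ |z|\le1/2\}.
\]
We have $\Pr[I=0,\ \alpha<1/(64n)]\le1/(64n)$. Using also Lemma~\ref{lem:alice}(c),
\[
\Pr[Z']\ge\Pr[I=0,Z']\ge\frac1{32n}-\frac1{64n}-O^*(\eta)\ge\frac1{128n}.
\]

\emph{Step 3: those types are approximate best responses.} On $Z'$, when $I\neq0$, we have $\frac14\le(X-z)^2\le4$. So $g_I(X-z)^2\le4v_0-\frac14(1-v_{Ik^*})$ there. By \eqref{eq:v0}, $\Ex[v_0\one_{Z'}]=O^*(\eta)$. Lemma~\ref{lem:alice}(a,b) therefore gives
\[
\Ex[(1-v_{Ik^*})\one_{Z'}\one_{I\ne0}]=O^*(\eta).
\]
Call $k\in[n]$ \emph{bad} at $p^1$ if $(Mx)_{k^*}-(Mx)_k\ge8\beta$. On $Z'$, a bad $k$ has $H_{kk^*}\ge\beta/4$ by \eqref{eq:H}. So Lemma~\ref{lem:bob} gives $\Ex[v_{Ik^*}\one_{Z'}\one_{I\text{ bad}}]=O^*(\eta)$. Adding the two estimates, $\Pr[I\text{ is bad},Z']=O^*(\eta)$.

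Hence some first price in $Z'$ has $\Pr[I\text{ is bad}\mid p^1]=O^*(\eta)$. At that price $1-\alpha\ge1/4$. For $c$ large, $x$ therefore puts mass at most $\beta$ on bad indices, and it satisfies \eqref{eq:sym}. We find it by trying every price in the support of Alice's first move. \qed
\end{proof}

\section{Many Traders: PSPACE-Completeness}\label{sec:pspace}

\begin{theorem}\label{thm:pspace}
Every market has an $\epsilon$-PBE whose payoffs (within $\epsilon$), and whose move at any given history and signal, can be computed in polynomial space. For a binary event and any curved rule, it is PSPACE-hard to output a number within $\epsilon$ of Alice's payoff in some $\epsilon$-PBE. This holds even if every other trader trades once.
\end{theorem}

The algorithm is a recursion over beliefs and continuation payoffs, given in Appendix~\ref{ap:pspace}. For hardness we reduce from stochastic satisfiability \cite{papa85}. An instance is a formula $\varphi$ in conjunctive normal form with three literals per clause. Its variables $y_1,\dots,y_n$ are each marked \emph{existential} or \emph{random}. They are set in order, the existential ones by a player and the random ones by fair coins. The value $\val(\varphi)$ is the largest probability with which the player can satisfy $\varphi$.

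\begin{fact}[\cite{shamir,cfls}]\label{fact:ssat}
It is PSPACE-hard to distinguish $\val(\varphi)=1$ from $\val(\varphi)\le1/2$.
\end{fact}

This is $\mathrm{IP}=\mathrm{PSPACE}$, with public coins and perfect completeness, followed by the Cook--Levin reduction. By adding unused variables, we assume there are at most $n$ clauses.

\subsection{Reducing stochastic satisfiability to a martingale problem}
Split the coordinates of $\RR^r$ into consecutive blocks $I_1,\dots,I_{n+1}$. Block $I_i$ has one coordinate if $y_i$ is random and two if $y_i$ is existential, and $I_{n+1}=\{r\}$. The \emph{vertices} of a block are the vectors $\pm e_t$ with $t$ in the block. They encode truth values, and each literal $\lambda$ has a convex function $F_\lambda$, as follows.
\begin{itemize}
\item If $I_i=\{t\}$, then $e_t$ means true and $-e_t$ means false. Put $F_{y_i}(x)=(1-x_t)/2$ and $F_{\neg y_i}(x)=(1+x_t)/2$.
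\item If $I_i=\{t,t+1\}$, then $\pm e_t$ mean true and $\pm e_{t+1}$ mean false. Put $F_{y_i}(x)=|x_{t+1}|$ and $F_{\neg y_i}(x)=|x_t|$.
\end{itemize}
At a vertex, $F_\lambda$ is $1$ if $\lambda$ is false and $0$ if it is true. A martingale that moves from $0$ to a vertex must toss a fair coin for a random variable. For an existential variable it can choose the truth value freely. Define the polytope
\[
\K=\Big\{x:\ \|x_{I_i}\|_1\le1\text{ for all }i,\quad |x_r|+\sum_{\lambda\in C}F_\lambda(x)\le3\text{ for every clause }C\Big\}.
\]

Expanding the absolute values describes $\K$ by $O(n)$ inequalities $\ip{\nu}{x}\le1$ with $\|\nu\|_1\le3$. (Before normalization, an inequality from a clause has coefficients of total size at most $4$ and right side at least $3/2$.) For each of them, add three copies of $\ip{-\nu/3}{x}\le1$. These are redundant, because $\K\subseteq[-1,1]^r$. We obtain
\[
\K=\{x:\ip{\nu_a}{x}\le1\text{ for all }a\in\A\},\qquad\A=[N],\qquad N=O(n),\qquad\sum_a\nu_a=0 .
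\]
The set $\A$ will be Alice's signal space. Each $x\in\K$ gives a belief $q(x)\in\Delta(\A)$, defined by $q(x)_a=(1-\ip{\nu_a}{x})/N$.

For each $t$, the block inequalities include a pair $a,a'$ with $\nu_a-\nu_{a'}=2e_t$. Put $m_t=\frac N2(e_{a'}-e_a)\in\RR^\A$. For $q\in\Delta(\A)$ put $x(q)=(\ip{m_t}{q})_{t\le r}$, and define $\ell_k\in\RR^\A$ for $k\in\A$ by
\begin{equation}\label{eq:ell}
\ip{\ell_k}{q}=Nq_k-1+\ip{\nu_k}{x(q)}\qquad\text{for all }q\in\Delta(\A).
\end{equation}
Then $x(q(x))=x$ and $\ip{\ell_k}{q(x)}=0$ for $x\in\K$.

A \emph{belief martingale} is a martingale $q^0,\dots,q^r$ in $\Delta(\A)$, for a filtration $(\mathcal F_t)$ on a finite probability space, with $q^0$ uniform. Given $\Lambda>0$, its \emph{reward} is
\[
\Phi=\sum_{t=1}^r\Ex\ip{m_t}{q^t-q^{t-1}}^2-\Lambda\sum_{k\in\A}\Ex\ip{\ell_k}{q^r}^2 .
\]

\begin{lemma}\label{lem:mart}
Let $\zeta=c_0/n^3$ for a small absolute constant $c_0>0$, and let $\Lambda\ge r^2N^4/\zeta^2$. If $\val(\varphi)=1$, some belief martingale has $\Phi=n+1$. If $\val(\varphi)\le1/2$, every belief martingale has $\Phi<n+1-\zeta$.
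\end{lemma}
\begin{proof}
Suppose $\val(\varphi)=1$. Build a martingale $x^t$ that starts at $0$ and changes only coordinate $t$ at time $t$. In a block with one coordinate, set that coordinate to a uniform sign. In an existential block, consult the winning strategy, set the coordinate of the chosen truth value to a uniform sign, and leave the other at $0$. Every clause ends up satisfied, so $x^r\in\K$. By convexity, all $x^t$ lie in $\K$. The belief martingale $q(x^t)$ earns $1$ per block and pays no penalty.

Now suppose that some belief martingale has $\Phi\ge n+1-\zeta$. Let $X=x(q^r)$, and let $U\in\RR^r$ have coordinates $U_t=\ip{m_t}{q^t-q^{t-1}}$. Unmarked norms are Euclidean.

\emph{The endpoint is near $\K$.} Let $\rho=\max_k|\ip{\ell_k}{q^r}|$. Since $\|U\|^2\le rN^2$ and $\Phi\ge0$, we have $\Ex\rho^2\le rN^2/\Lambda$. By \eqref{eq:ell} and $q^r_k\ge0$, the point $\tilde X=X/(1+\rho)$ lies in $\K$. Since $\|X\|^2\le rN^2$, we get $\Ex\|X-\tilde X\|^2\le\zeta^2$.

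\emph{Each block reaches a vertex on time.} Martingale increments are orthogonal and $x(q^0)=0$. Hence $\Ex\|X\|^2=\Ex\|U\|^2+\Ex\|X-U\|^2$. We also have $\Ex\|U\|^2\ge n+1-\zeta$ and $\Ex\|X\|^2\le\Ex\|\tilde X\|^2+O(n\zeta)$. Together these give
\[
\Ex\|X-U\|^2+\sum_{i=1}^{n+1}\Ex\big(1-\|\tilde X_{I_i}\|^2\big)=O(n\zeta),
\]
where every term is nonnegative. If $\|u\|_1\le1$, then $\|u\|^2\le\|u\|_\infty$. The squared distance from $u$ to the nearest vertex is then $1-2\|u\|_\infty+\|u\|^2\le1-\|u\|^2$. Let $W$ be the vector whose $i$th block is the vertex nearest to $U_{I_i}$, with ties broken by a fixed rule. The triangle inequality gives
\[
\Ex\|W-U\|^2=O(n\zeta),\qquad\Ex\|W-\tilde X\|^2=O(n\zeta).
\]
The $i$th block of $W$ is determined by time $\max I_i$.

\emph{The vertices play the game.} Read $W$ as an assignment. If it falsifies a clause, the left side of that clause's constraint is $4$ at $W$ and at most $3$ at $\tilde X$. This forces $\|W-\tilde X\|_\infty\ge1/4$. So $W$ satisfies $\varphi$ with probability $1-O(n\zeta)$.

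Let $V_i$ be the value of $\varphi$ after fixing $y_1,\dots,y_i$ according to $W$. If $y_i$ is existential, then $V_i\le V_{i-1}$. If $y_i$ is random with $I_i=\{t\}$, then $\Ex[U_t\mid\mathcal F_{t-1}]=0$ gives
\[
\Ex V_i-\Ex V_{i-1}\le\tfrac12\Ex\big|\Ex[W_t\mid\mathcal F_{t-1}]\big|\le\tfrac12\Ex|W_t-U_t|=O(\sqrt{n\zeta}).
\]
Summing, $1-O(n\zeta)\le\Ex V_n\le\val(\varphi)+O(n\sqrt{n\zeta})$. For small $c_0$ this gives $\val(\varphi)>1/2$. \qed
\end{proof}

\subsection{Reducing the martingale problem to a market}
Choose an integer $L=\poly(n)$ so that $\Lambda=L^2/((r+1)^2N)$ satisfies Lemma~\ref{lem:mart}. Let $\delta=n^{-2c}$ for a large integer constant $c$, and let $\epsilon=\delta^4$. As before, $O^*(\cdot)$ hides a factor polynomial in $n$ that does not depend on $c$.

Nature draws four independent variables. Two of them, $A$ and $K$, are uniform on $\A$. The third is a uniform sign $s$. The fourth is a time $\tau\in[r+1]$ with $\Pr[\tau\ge t]=1/t^2$. Put $m_{r+1}=0$, and define $g_t\in\RR^\A$ for $t\le r$ by
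\[
\Pr[\tau=t]\,g_t=\frac{m_t}{t}-\frac{m_{t+1}}{t+1}.
\]
The probability of the event is
\[
\theta=\begin{cases}\frac12+s\sqrt\delta+\delta g_\tau(A)&\text{if }\tau\le r,\\[2pt]
\frac12+s(K+1)\sqrt\delta+\delta sL\,\ell_K(A)&\text{if }\tau=r+1.\end{cases}
\]
The terms containing $s$ have mean zero and the others telescope, so
\begin{equation}\label{eq:target}
\Ex[\theta\mid A,\ \tau\ge t]=\tfrac12+\delta t\,m_t(A).
\end{equation}

The initial price is the prior mean $1/2$. The order is Alice, $\mathrm{Bob}_1$, Alice, $\mathrm{Bob}_2$, \dots, $\mathrm{Bob}_r$, Alice. Alice observes $A$. If $\tau\le t$, then $\mathrm{Bob}_t$ observes $(\tau,s,A)$ and so knows $\theta$. If $\tau>t$ and $t<r$, he observes a blank signal. If $\tau=r+1$, then $\mathrm{Bob}_r$ observes $(s,K)$. There are $O(n^2)$ states.

By \eqref{eq:target}, Alice's $t$th trade is a bet on $m_t(A)$ as long as no Bob has had news. The next Bob either ends her opportunities or, by having no news, changes the bet to $m_{t+1}(A)$. Her final trade pays her for what she has concealed about $\ell_K(A)$.

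To quantify this, let $(\mathcal F_t)$ be a finite filtration such that $(A,\mathcal F_r)$ is independent of $(\tau,s,K)$, with $\mathcal F_0$ trivial. Let $q^t$ be the distribution of $A$ given $\mathcal F_t$. This is a belief martingale. Put
\[
b_t=\tfrac12+\delta t\ip{m_t}{q^{t-1}},\qquad a_t=\tfrac12+\delta t\ip{m_t}{q^t}\qquad(t\le r),
\]
\[
b_{r+1}=\tfrac12+s(K+1)\sqrt\delta+\delta sL\ip{\ell_K}{q^r},\qquad a_{r+1}=\tfrac12+s(K+1)\sqrt\delta+\delta sL\,\ell_K(A).
\]
Each $b_t$ is a conditional expectation of $a_t$, so $\Ex[G(a_t)-G(b_t)]=\Ex D(a_t,b_t)$. Also, $\Ex(\ell_k(A)-\ip{\ell_k}{q^r})^2=\Ex\ell_k(A)^2-\Ex\ip{\ell_k}{q^r}^2$. With $C_0=\Lambda\sum_k\Ex\ell_k(A)^2$, Lemma~\ref{lem:div}(b) gives
\begin{equation}\label{eq:ideal}
\sum_{t=1}^{r+1}\Pr[\tau\ge t]\;\Ex[G(a_t)-G(b_t)]=\delta^2\big(C_0+\Phi+O^*(\sqrt\delta)\big).
\end{equation}

For a strategy profile, the \emph{quiet play} is the play up to Alice's $r$th trade when $\mathrm{Bob}_1,\dots,\mathrm{Bob}_{r-1}$ all have blank signals. Its belief martingale is obtained by letting $\mathcal F_t$ consist of the prices up to and including Alice's $t$th trade.

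\begin{lemma}\label{lem:upper}
In an $\epsilon$-BNE whose quiet play has reward $\Phi$, Alice earns at most $\delta^2(C_0+\Phi+O^*(\sqrt\delta))$.
\end{lemma}
\begin{proof}
Consider her $t$th trade, for $t\le r$. On $\{\tau\ge t\}$, the play up to this trade is the quiet play. By \eqref{eq:target}, the posterior given $\mathcal F_t$ and $\tau\ge t$ is $a_t$. By properness, the expected score of her price is at most
\[
\Ex[G(\theta)\one_{\tau<t}]+\Pr[\tau\ge t]\,\Ex G(a_t).
\]
The same bound holds for $t=r+1$, where it equals $\Ex G(\theta)$.

For $2\le t\le r+1$, the posterior of $\mathrm{Bob}_{t-1}$ is $\theta$ if $\tau<t$ and $b_t$ otherwise. By Lemma~\ref{lem:div}(d), the expected score of his price is at least
\[
\Ex[G(\theta)\one_{\tau<t}]+\Pr[\tau\ge t]\,\Ex G(b_t)-\epsilon .
\]
For $t=1$, the same bound holds for the initial price $p^0=b_1$. Subtract, sum over $t$, and apply \eqref{eq:ideal}. \qed
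\end{proof}

\begin{lemma}\label{lem:lower}
If some belief martingale has reward $\Phi$, then Alice earns at least $\delta^2(C_0+\Phi-O^*(\sqrt\delta))$ in every $\epsilon$-PBE.
\end{lemma}
\begin{proof}
We give a deviation with this payoff. First we show that Alice can read the Bobs' news even off the equilibrium path. Give each signal of a Bob an integer \emph{label} $j$: it is $0$ for the blank signal, $s$ for $(\tau,s,A)$, and $s(K+1)$ for $(s,K)$.

At every history, a Bob's posterior is $\frac12+j\sqrt\delta+O^*(\delta)$. For the non-blank signals, this holds in every compatible state. If $\mathrm{Bob}_t$ has a blank signal, then so do all earlier Bobs. By condition (iii), his belief can then only reweight $A$, and \eqref{eq:target} applies. By Lemma~\ref{lem:div}(d), choosing the nearest possible value of $\frac12+j\sqrt\delta$ to his price recovers $j$, except with probability $O(\epsilon/\delta)=O(\delta^3)$. This holds however Alice has played.

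Couple the martingale to $A$ by drawing its path and then drawing $A$ from $q^r$, as in the splitting lemma of Aumann and Maschler \cite{am}. Then $A$ is uniform, and its distribution given $\mathcal F_t$ is $q^t$. Alice privately draws the path from its conditional distribution given her signal. She posts $a_1$ at her first trade. At trade $t$ with $2\le t\le r$, she posts $a_t$ if she reads label $0$ from the preceding price, and otherwise passes. At her last trade she posts $a_{r+1}$ if she reads a label with $|j|\ge2$, which determines $s$ and $K$, and otherwise passes.

Each misread label costs her at most a constant, so misreadings cost $O(r\delta^3)$ in total. Apart from them, her $t$th trade is a pass on $\{\tau<t\}$. On $\{\tau\ge t\}$, the price $p$ that she faces is determined by $\mathcal F_{t-1}$ and the Bobs' independent randomness, together with $(s,K)$ if $t=r+1$. Given these, the posterior is $b_t$. So the expected score of $p$ is at most $G(b_t)$, while that of her own price is the conditional expectation of $G(a_t)$. She therefore earns at least the left side of \eqref{eq:ideal}, minus $O(r\delta^3)$. Her equilibrium payoff is at most $\epsilon$ lower. \qed
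\end{proof}

\begin{proof}[of hardness in Theorem~\ref{thm:pspace}]
Choose $c$ so that the $O^*(\sqrt\delta)$ terms are at most $\zeta/4$. By Lemmas~\ref{lem:mart}, \ref{lem:upper} and~\ref{lem:lower}, Alice's payoff in every $\epsilon$-PBE is
\[
\ge\delta^2(C_0+n+1-\zeta/4)\ \text{ if }\val(\varphi)=1,\qquad
\le\delta^2(C_0+n+1-3\zeta/4)\ \text{ if }\val(\varphi)\le\tfrac12 .
\]
The gap $\delta^2\zeta/2$ is much larger than $\epsilon$, and $C_0$ is an explicit rational number of polynomial magnitude. The scaling constant $G''(1/2)$ from Section~\ref{sec:binary} can be computed to any inverse-polynomial accuracy by a second difference. So an estimate of Alice's payoff decides the problem in Fact~\ref{fact:ssat}. \qed
\end{proof}

The difficulty remains even if a trader has unlimited time to prepare. Say that a circuit \emph{implements} a strategy if, given a signal and a history on the path of play, it outputs the list of rational prices and probabilities to be used.

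\begin{corollary}\label{cor:circuits}
Fix a curved rule. If every market on a binary event has an $\epsilon$-PBE implemented by circuits of size polynomial in the instance, then $\mathrm{PSPACE}=\mathrm{MA}$.
\end{corollary}
\begin{proof}
Given $\varphi$, Merlin sends circuits for the market above. Malformed outputs are read as passes. Arthur samples the quiet play and computes $q^0,\dots,q^r$ along each sample by Bayes' rule. The terms of $\Phi$ are polynomially bounded, so he can estimate $\Phi$ within $\zeta/8$ with high probability. If $\val(\varphi)=1$, Lemmas~\ref{lem:mart}, \ref{lem:upper} and~\ref{lem:lower} show that the equilibrium circuits have $\Phi\ge n+1-\zeta/2$. If $\val(\varphi)\le1/2$, Lemma~\ref{lem:mart} shows that all circuits have $\Phi<n+1-\zeta$. \qed
\end{proof}

\section{Conclusion and Directions}
For a fixed set of outcomes, the tractability of the Alice-Bob-Alice market extends to all two-trader markets, and under standard assumptions it stops there. A third trader makes the problem as hard as finding a Nash equilibrium. A stream of one-time traders makes a single informed trader's problem PSPACE-hard.

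Several cases remain open. Our PSPACE-hard markets have polynomially many traders. For a fixed number of traders, at least three, and unboundedly many rounds, we only place the problem between PPAD and PSPACE. The same gap remains for Bayes-Nash equilibria of general markets, because Lemma~\ref{lem:lower} uses rationality off the equilibrium path. For long two-trader markets, we compute PBE payoffs and BNE strategies in polynomial time, but not the off-path moves of a PBE.

Finally, both reductions use weak signals and an inverse-polynomial error. It would be interesting to know whether long markets with many traders remain hard when $\epsilon$ is a constant.

\appendix
\section{Omitted Proofs from Sections \ref{sec:ppad} and \ref{sec:pspace}}
Let $\gamma$ be a small constant multiple of $\epsilon/T$, and take $P$, $S$ and $\xi$ from Section~\ref{sec:grid}. By Lemma~\ref{lem:grid}, it suffices to compute a locally $3\gamma$-optimal grid profile.

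\subsection{Membership in PPAD}\label{ap:ppad}
We use the following result of \cite{ey}. Consider a class of maps from rational polytopes to themselves that can be evaluated in polynomial time and have Lipschitz constants at most exponential in the input size. Then finding a point that the map moves by at most a given rational $\rho>0$ is in PPAD.

For fixed $T$ there are polynomially many pairs $h$ of a grid history and a signal of the mover. Let $\Delta_\xi$ be the set of distributions on $P$ whose entries are all at least $\xi$. For $\sigma\in\prod_h\Delta_\xi$, let $u_h(\sigma)\in\RR^P$ list the mover's conditional expected payoff at $h$ from each current price, omitting the terms of \eqref{eq:payoff} for earlier prices. Define $F(\sigma)_h$ to be the Euclidean projection of $\sigma_h+u_h(\sigma)$ onto $\Delta_\xi$.

The map $F$ can be evaluated in polynomial time. Every conditioning event has probability at least $\xi^T\min_\omega\mu(\omega)$, so the Lipschitz constant is at most exponential. Suppose $\|F(\sigma)-\sigma\|\le\rho$, and write $y=F(\sigma)_h$. For all $z\in\Delta_\xi$, the projection satisfies $\ip{\sigma_h+u_h-y}{z-y}\le0$. Therefore
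\[
\ip{u_h}{z-\sigma_h}\le\ip{y-\sigma_h}{z-y}+\ip{u_h}{y-\sigma_h}\le\rho\,(2+\|u_h\|).
\]
This is at most $\gamma$ for a suitable inverse-polynomial $\rho$. Removing the constraint $z\in\Delta_\xi$ adds at most $\gamma$. So $\sigma$ is locally $2\gamma$-optimal. \qed

\subsection{Membership in PSPACE}\label{ap:pspace}
\paragraph{Short probabilities suffice.}
Call a distribution on $P$ \emph{$Q$-uniform} if its entries are positive multiples of $1/Q$. Take the locally $\gamma$-optimal profile of the constrained game, and round every move to a $Q$-uniform one. Each probability changes by a factor $1\pm|P|/(Q\xi)$. The conditional probability of any state and continuation, given a history, a signal and a current price, then changes by a factor $1\pm O(T|P|/(Q\xi))$. Continuation payoffs are at most $TS$ in absolute value. So for a polynomially large $Q$, the rounded profile is locally $3\gamma$-optimal.

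\paragraph{The recursion.}
We search over continuation payoffs, in the manner of \cite{aps}. Let $w$ assign a positive weight to each state, and let $u$ assign a number to each trader and state. Let $\mathrm{Feas}(t,w,u)$ be the assertion that some profile of $Q$-uniform moves for rounds $t,\dots,T$ has two properties:
\begin{itemize}
\item it is locally $3\gamma$-optimal when the prior is proportional to $w$;
\item in each state $\omega$, the expectation of $\sum_{t'\ge t}c_{it'}R(p^{t'},E)$ is $u_i(\omega)$ for every trader $i$.
\end{itemize}
For $t=T+1$ this holds exactly when $u=0$. For $t\le T$, write $j=i_t$. The assertion holds exactly when there are $Q$-uniform distributions $\sigma(\cdot\mid x)$, one for each signal $x$ of trader $j$, and vectors $(u^p)_{p\in P}$, such that
\begin{align*}
&u_i(\omega)=\sum_{p\in P}\sigma(p\mid\omega_j)\big(c_{it}R(p;\theta(\omega))+u^p_i(\omega)\big)&&\text{for all }i,\omega,\\
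&\sum_{\omega:\,\omega_j=x}w(\omega)\big(c_{jt}R(p;\theta(\omega))+u^p_j(\omega)-u_j(\omega)-3\gamma\big)\le0&&\text{for all }x,p,\\
&\mathrm{Feas}(t+1,w^p,u^p),\quad\text{where }w^p(\omega)=w(\omega)\,\sigma(p\mid\omega_j)&&\text{for all }p.
\end{align*}
This is because prices are public, so the continuations after different prices can be chosen independently.

Starting from $w=\mu$, every weight is $\mu(\omega)$ times a multiple of $Q^{-T}$. Every payoff is at most $TS$ in absolute value, and the payoffs have a known common denominator of polynomial length. So the candidates $(\sigma,(u^p)_p)$ have polynomial length and can be enumerated. The recursion has depth $T$ and therefore runs in polynomial space.

By the rounding argument, $\mathrm{Feas}(1,\mu,u)$ holds for some $u$. Choose the lexicographically first such $u$, and the lexicographically first witness in each recursive call. This defines a single locally $3\gamma$-optimal profile. The payoff of trader $i$ is $\sum_\omega\mu(\omega)\big(c_{i0}R(p^0;\theta(\omega))+u_i(\omega)\big)$. The move at any history is found by rounding that history and following the corresponding branch of the recursion. \qed

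\end{document}
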